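\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\d{{\rm d}}\def\e{{\rm e}}\def\tr{{\rm tr}}\def\Law{{\rm Law}}
\def\<{\langle}\def\>{\rangle}\def\vv{\varepsilon}

\title{\bf The Endpoint Logarithmic Sobolev Inequality for Stationary Fokker--Planck--Kolmogorov Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By applying the dimension-free Harnack inequality at all dyadic times, we prove that an invariant density of the Ornstein--Uhlenbeck operator perturbed by an integrable drift belongs to $L\log^{1/2}L$, with a bound independent of the dimension. The exponent is optimal. This settles a problem left open by Bogachev, Shaposhnikov and Shaposhnikov, who obtained the exponents below $1/4$. The result extends to $L^p$ drifts, non-reversible dissipative diffusions, semilinear SPDEs, and merely measurable diffusion coefficients in infinite dimensions.
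\end{abstract}

\section{Introduction}

The invariant measure of a non-reversible diffusion is rarely explicit, and a priori estimates on its density are a basic tool for studying it, see for instance \cite{BR,BKR01,WXX}. In this paper we determine the optimal dimension-free integrability of this density when the drift is only assumed to be integrable. We write $\nu(g)=\int g\,\d\nu$.

Let $L=\Delta+\<B,\nabla\>$ on $\R^d$, and let $v:\R^d\to\R^d$ be a Borel map. A probability measure $\mu$ with $|v|\in L^1(\mu)$ solves the stationary Fokker--Planck--Kolmogorov equation with perturbation $v$ if
\begin{equation}\label{FP}
\mu\big(Lg+\<v,\nabla g\>\big)=0,\qquad g\in C_0^\infty(\R^d).
\end{equation}

Suppose first that $B(x)=-x$, and write $\mu=f\gamma$ with $\gamma$ the standard Gaussian measure. If $|v|\in L^2(\mu)$, then $\gamma(|\nabla f|^2/f)\le\mu(|v|^2)$ by \cite{BR}, and the logarithmic Sobolev inequality bounds $\gamma(f\log f)$. The $L^1$ form of that inequality, due to Ledoux \cite{Le}, gives $f\log^{1/2}(1+f)\in L^1(\gamma)$ when $|\nabla f|\in L^1(\gamma)$. It cannot be applied to \eqref{FP}, because $|v|\in L^1(\mu)$ does not imply that $f$ is weakly differentiable \cite{BPS}. Nevertheless, Bogachev, Shaposhnikov and Shaposhnikov \cite{BSS} proved that
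\begin{equation}\label{old}
\gamma\big(f\log^\alpha(1+f)\big)\le C(\alpha)\big\{1+\mu(|v|)\log^\alpha(1+\mu(|v|))\big\},\qquad \alpha<\tfrac14 .
\end{equation}
From this they deduced that solutions on Wiener space are absolutely continuous, which had been a long-standing question. They left open whether the exponent can be raised to $\frac12$. Perturbations with higher integrability were later studied in \cite{BKS}. We know of no improvement of \eqref{old} for $|v|\in L^1(\mu)$.

We show that the endpoint $\alpha=\frac12$ is attained and that the logarithm on the right of \eqref{old} can be removed. Neither linearity of $B$ nor reversibility is needed. We assume that $B$ is smooth and that, for some constants $K_0,\kappa\ge0$ and $K>0$,
\begin{equation}\label{C}
\<B(x)-B(y),x-y\>\le\min\big\{K_0|x-y|^2,\ \kappa|x-y|-K|x-y|^2\big\},\quad x,y\in\R^d.
\end{equation}
Then the SDE
\begin{equation}\label{SDE}
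\d X_t=B(X_t)\d t+\sqrt2\,\d W_t
\end{equation}
is non-explosive. Its semigroup $P_t$ has a unique invariant probability measure $\pi$, and $\nu P_t\to\pi$ weakly for every probability measure $\nu$. Our main result is the following.

\begin{thm}\label{T1}
Let $p\in[1,\infty)$.
\begin{enumerate}
\item[$(1)$] Assume \eqref{C}. Every probability solution $\mu$ of \eqref{FP} with $|v|\in L^p(\mu)$ has a density $f$ with respect to $\pi$, and
$$\pi\big(f\log^{p/2}(1+f)\big)\le C\big\{1+\mu(|v|^p)\big\},$$
where $C$ depends only on $p,K_0,\kappa$ and $K$.
\item[$(2)$] Let $d=1$ and $B(x)=-x$. If $\Theta\ge0$ is increasing and $\limsup_{r\to\infty}r^{-p/2}\Theta(r)=\infty$, then there are $v$ and a solution $\mu=f\gamma$ such that $v\in L^p(\mu)$ and $\gamma\big(f\,\Theta(\log(1+f))\big)=\infty$.
\end{enumerate}
\end{thm}

The next result treats infinite dimensions, rougher drifts and non-stationary laws. Fix numbers $\lambda_i\ge1$. On $\R^\infty$, and likewise on $\R^d$, put
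$$\Lambda={\rm diag}(\lambda_i),\qquad \gamma=\bigotimes_iN(0,\lambda_i^{-1}),\qquad |h|_\theta^2=\sum_i\lambda_i^{-2\theta}h_i^2 .$$
On $\R^\infty$ we take $B(x)=-\Lambda x$ and require \eqref{FP} for all functions $g(x_1,\dots,x_d)$ with $g\in C_0^\infty(\R^d)$, $d\ge1$. The Wiener space setting of \cite{BSS} is the case $\lambda_i\equiv1$.

\begin{thm}\label{T2}
Let $p\in[1,\infty)$ and $\theta\in[0,\frac12)$. There is a constant $C=C(p,\theta)$ with the following properties.
\begin{enumerate}
\item[$(1)$] If $\mu$ solves \eqref{FP} on $\R^\infty$ and $|v|_\theta\in L^p(\mu)$, then $\mu=f\gamma$ and
$$\gamma\big(f\log^{p/2}(1+f)\big)\le C\big\{1+\mu(|v|_\theta^p)\big\}.$$
\item[$(2)$] On a filtered probability space, let $W$ be a sequence of independent Brownian motions and let $v_t$ be progressively measurable. Let $X$ solve, coordinatewise,
$$\d X_t=(v_t-\Lambda X_t)\d t+\sqrt2\,\d W_t,\qquad \Law(X_0)=\gamma.$$
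If $\sup_{s\le t}\E|v_s|_\theta^p<\infty$, then $\Law(X_t)=f_t\gamma$ and
$$\gamma\big(f_t\log^{p/2}(1+f_t)\big)\le C\big\{1+\sup_{s\le t}\E|v_s|_\theta^p\big\}.$$
\end{enumerate}
\end{thm}

For $\theta>\frac12$ absolute continuity fails. Indeed, with $\lambda_i=2^i$ and $v_i\equiv\lambda_i^{1/2}$, the solution is a singular translate of $\gamma$. We do not treat $\theta=\frac12$. Absolute continuity for some SPDEs with rough drifts is known from the time-shifted Girsanov method \cite{MS}, which relies on square integrability in time.

The method comes from Wang, Xiong and Xu \cite{WXX}. They control an unknown invariant measure by Wang's Harnack inequality \cite{W97}, and by an integration by parts that represents a vector field as a conditional expectation. They apply these tools to the diffusion under study, whose drift is Lipschitz continuous. Our perturbed equation need not define a semigroup, so we apply them to $P_t$ along the curve $\mu P_t$.

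This curve and the log-Harnack inequality already appear in \cite{BSS}, where $\mu P_t$ is compared directly with $\gamma$ at a cost of order $t^{-1/2}$. The new step is to compare $\mu P_t$ only with $\mu P_{4t}$. These measures are at transport distance $O(t)$, so the cost is $O(t^{1/2})$, which is summable over dyadic $t$. We make each comparison on sets of very small $\pi$-measure, so that many such steps can be chained.

Section 2 contains the estimates on $\mu P_t$, and Section 3 proves the two theorems. In Section 4 we extend the endpoint inequality to measurable diffusion coefficients.

\section{Preparations}

We work on $\R^d$ with a norm $\|\cdot\|$ and two constants $\beta,c$, in one of the following cases.
\begin{enumerate}
\item[(I)] $B$ satisfies \eqref{C}, $\|\cdot\|=|\cdot|$, $\beta=\frac12$ and $c=\e^{K_0}$.
\item[(II)] $B(x)=-\Lambda x$, $\|\cdot\|=|\cdot|_\theta$, $\beta=\frac12+\theta<1$ and $c=1$. Here $\pi=\gamma$, $K=1$ and $\kappa=0$.
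\end{enumerate}
Let $\W_p$ be the $L^p$-Wasserstein distance for $\|\cdot\|$, which may be infinite. Put $\|\nu-\nu'\|_{\rm var}=\sup_E|\nu(E)-\nu'(E)|$ and $\mu_t=\mu P_t$. The aim of this section is the following proposition. For the Ornstein--Uhlenbeck operator with $p=1$ and $\theta=0$, estimates of this kind are in \cite{BSS}.

\begin{prp}\label{P}
Let $\mu$ solve \eqref{FP} with $V:=\mu(\|v\|^p)^{1/p}<\infty$. Then, for $0\le s\le t\le1$:
\begin{enumerate}
\item[$(1)$] $\W_p(\mu_s,\mu_t)\le cV(t-s)$.
\item[$(2)$] $\W_p(\mu,\pi)\le(cV+\kappa/K)/(1-\e^{-K})$.
\item[$(3)$] $\|\mu_t-\mu\|_{\rm var}\le cVt^{1-\beta}/(1-\beta)$.
\end{enumerate}
\end{prp}

The proof uses the superposition principle \cite[Theorem 3.4]{AC}, in the following form. Let $(m_t)_{t\in[0,1]}$ be a weakly continuous curve of probability measures on $\R^d$. Suppose that $\partial_tm_t+{\rm div}(w_tm_t)=0$ for a Borel field $w$ with $\int_0^1m_t(|w_t|)\d t<\infty$. Then there is a process $Z$ with absolutely continuous paths such that $\Law(Z_t)=m_t$ for all $t$, and $\dot Z_t=w_t(Z_t)$ for a.e.\ $t$.

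We also need some standard properties of $P_t$. Let $X_t^x$ solve \eqref{SDE} with $X_0^x=x$, and let $J_t^x$ be its derivative in $x$.

\begin{lem}\label{L}
Let $t\in(0,1]$ and $x,y,h\in\R^d$. Then:
\begin{enumerate}
\item[$(1)$] $\|X_t^x-X_t^y\|\le\e^{-Kt}\|x-y\|+\kappa/K$ and $\|J_t^xh\|\le c\|h\|$.
\item[$(2)$] $(P_tg(y))^2\le P_tg^2(x)\exp[c^2t^{-2\beta}\|x-y\|^2]$ for bounded Borel $g$.
\item[$(3)$] $|\<\nabla P_tg(x),h\>|\le ct^{-\beta}\|h\|\,\|g\|_\infty$ for $g\in C_0^\infty(\R^d)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider case (I). Assertion (1) follows from \eqref{C} and Gronwall's lemma.

For (2) we use coupling by change of measure, as in \cite[Section 2]{WXX}. Let $Y$ start at $y$ and solve \eqref{SDE} with the additional drift $\frac{c|x-y|}t\frac{X^x-Y}{|X^x-Y|}$ until it meets $X^x$. Set $Y=X^x$ afterwards. Before the meeting time, the derivative of $\e^{-K_0s}|X_s^x-Y_s|$ on $[0,t]$ is at most $-|x-y|/t$, so $Y_t=X_t^x$. The Girsanov density $R$ that removes the additional drift satisfies $\E R^2\le\exp[c^2|x-y|^2/(2t)]$. Since $P_tg(y)=\E[Rg(X_t^x)]$, the Cauchy--Schwarz inequality gives (2).

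Assertion (3) follows from (1) and Bismut's formula
$$\<\nabla P_tg(x),h\>=\frac1{\sqrt2\,t}\,\E\Big[g(X_t^x)\int_0^t\<J_s^xh,\d W_s\>\Big].$$

In case (II), assertion (1) is immediate. The variable $X_t^x$ has the law of $\e^{-t\Lambda}x+\Sigma_t^{1/2}\xi$, where $\xi$ is standard normal and $\Sigma_t=\Lambda^{-1}(I-\e^{-2t\Lambda})$. Replacing $x$ by $x+h$ amounts to shifting $\xi$ by $\Gamma_th$, where $\Gamma_t=\Sigma_t^{-1/2}\e^{-t\Lambda}$. Since $s^{1+2\theta}\le\e^{2s}-1$ for $s\ge0$,
\begin{equation}\label{G}
|\Gamma_th|^2=\sum_i\frac{\lambda_ih_i^2}{\e^{2t\lambda_i}-1}\le t^{-2\beta}|h|_\theta^2,\qquad t>0.
\end{equation}
The density of this shift has second moment $\exp|\Gamma_th|^2$, which gives (2). Differentiating the density gives $\<\nabla P_tg(x),h\>=\E[g(\e^{-t\Lambda}x+\Sigma_t^{1/2}\xi)\<\Gamma_th,\xi\>]$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
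We first enlarge the class of test functions. By mollification, \eqref{FP} holds on $C_0^2(\R^d)$. Let $\chi_R(x)=\chi(|x|/R)$, where $\chi$ is smooth and nonincreasing, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. By \eqref{C}, $\<B,\nabla\chi_R\>\ge0$ for large $R$. Hence
$$\mu(|\<B,\nabla\chi_R\>|)=-\mu(\Delta\chi_R+\<v,\nabla\chi_R\>)\to0,\qquad R\to\infty.$$
Testing with $\chi_Rh$, we see that \eqref{FP} holds for every $h\in C^2$ such that $h$, $\nabla h$ and $Lh$ are bounded.

For $g\in C_0^\infty$, the function $h=P_tg$ is of this kind. Indeed, it is smooth by parabolic regularity, $Lh=P_tLg$, and $\nabla h$ is bounded by Lemma \ref{L}. Therefore
\begin{equation}\label{D}
\frac{\d}{\d t}\mu_t(g)=\mu(LP_tg)=-\mu(\<v,\nabla P_tg\>).
\end{equation}

(1) Let $X$ solve \eqref{SDE} with $\Law(X_0)=\mu$, and choose a jointly Borel field $w$ with
$$w_t(X_t)=-\E\big(J_t^{X_0}v(X_0)\,\big|\,X_t\big)\quad\text{for a.e. }t.$$
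The right side of \eqref{D} equals $\mu_t(\<w_t,\nabla g\>)$. By Jensen's inequality, $\mu_t(\|w_t\|^p)\le(cV)^p$. The superposition principle gives a coupling of $\mu_s$ and $\mu_t$ with $Z_t-Z_s=\int_s^tw_r(Z_r)\d r$. Minkowski's inequality now proves (1).

(2) Let $a_n=\W_p(\mu,\mu_n)$, so that $a_0=0$. By (1) and Lemma \ref{L}(1),
$$a_{n+1}\le\W_p(\mu,\mu_1)+\W_p(\mu P_1,\mu_nP_1)\le cV+\kappa/K+\e^{-K}a_n.$$
So every $a_n$ satisfies the claimed bound. It passes to the limit because $\mu_n\to\pi$ weakly and $\W_p$ is lower semicontinuous.

(3) Integrate \eqref{D} and use Lemma \ref{L}(3).
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

The upper bounds in both theorems follow from a more general result, which involves no differential structure.

Let $\pi$ be a probability measure on a Polish space. For $j\ge1$, let $Q_j$ be a Markov kernel with $\pi Q_j=\pi$ such that
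\begin{equation}\label{H}
(Q_jg(x))^2\le Q_jg^2(y)\,\e^{\rho_j(x,y)^2}
\end{equation}
for all $x,y$ and all bounded Borel $g$, where $\rho_j\ge0$ is measurable. Let $(U_j,U_j')$, $j\ge1$, be pairs of random points. Define
$$\nu_0=\pi,\qquad \nu_j=\Law(U_j)Q_j,\qquad D_j=\rho_j(U_j,U_j'),$$
and assume that $\Law(U_j')=\nu_{j-1}$ for all $j\ge1$.

\begin{thm}\label{T3}
In this setting the following assertions hold.
\begin{enumerate}
\item[$(1)$] For every Borel set $E$, every $n\ge1$ and all $\vv,r_1,\dots,r_n>0$,
\begin{equation}\label{CH}
\nu_n(E)\le n\vv+\sum_{j=1}^n\P(D_j>r_j)+\pi(E)\,\vv^{-2n}\exp\Big[\sum_{j=1}^nr_j^2\Big].
\end{equation}
\item[$(2)$] Let $\mu$ be a probability measure, and let $R_j$ be Markov kernels with $\pi R_j=\pi$. Suppose that for some $p\ge1$, $M\ge1$ and $q\in(0,1)$,
\begin{equation}\label{GEO}
(\E D_j^p)^{1/p}\le Mq^{2j},\qquad \|\mu-\nu_jR_j\|_{\rm var}\le Mq^{2j},\qquad j\ge1.
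\end{equation}
Then $\mu=f\pi$ and $\pi(f\log^{p/2}(1+f))\le C(p,q)M^p$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We use the Harnack inequality to enlarge a level set; see \cite{BGL} for related isoperimetric arguments. Fix $j$ and put $E'=\{Q_j1_E>\vv^2\e^{-r_j^2}\}$. By Markov's inequality and the invariance of $\pi$,
$$\pi(E')\le\vv^{-2}\e^{r_j^2}\pi(E).$$
If $Q_j1_E(U_j)>\vv$ and $D_j\le r_j$, then \eqref{H} shows that $U_j'\in E'$. Thus
$$\nu_j(E)=\E\,Q_j1_E(U_j)\le\vv+\P\big(Q_j1_E(U_j)>\vv\big)\le\vv+\P(D_j>r_j)+\nu_{j-1}(E').$$
Applying this successively for $j=n,n-1,\dots,1$ proves \eqref{CH}.

(b) Assume \eqref{GEO}, and define $a>0$ by $a^2\sum_{j\ge1}q^{2j}=\frac14$. Let $k\ge4$ be real and let $\pi(E)\le\e^{-k^2}$. Take
$$n=\lfloor k/4\rfloor,\qquad \vv=\e^{-k},\qquad r_j=akq^j .$$
Then $\vv^{-2n}\exp[\sum_jr_j^2]\le\e^{3k^2/4}$. The set $F=\{R_n1_E>\vv\}$ satisfies $\pi(F)\le\e^{k-k^2}$ and $\mu(E)\le Mq^{2n}+\vv+\nu_n(F)$. Applying \eqref{CH} to $F$ gives
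\begin{equation}\label{TAIL}
\mu(E)\le m(k):=Mq^{2\lfloor k/4\rfloor}+k\e^{-k}+\e^{k-k^2/4}+\sum_{j=1}^\infty\P(D_j>akq^j).
\end{equation}

(c) The variables $D_j$ do not depend on $k$. We can therefore integrate their tails exactly, which is what gives the endpoint exponent:
$$\sum_{j=1}^\infty\int_0^\infty pk^{p-1}\P(D_j>akq^j)\,\d k=\sum_{j=1}^\infty\frac{\E D_j^p}{(aq^j)^p}\le\frac{M^p}{a^p}\sum_{j=1}^\infty q^{jp}.$$
The other terms of $m$ decay exponentially, so $\int_4^\infty pk^{p-1}m(k)\d k\le C(p,q)M^p$. In particular $\inf m=0$, and \eqref{TAIL} shows that $\mu=f\pi$ for some density $f$. Since $\pi(f>\e^{k^2})\le\e^{-k^2}$, we obtain
$$\mu\big((\log^+f)^{p/2}\big)=\int_0^\infty pk^{p-1}\mu(f>\e^{k^2})\,\d k\le4^p+C(p,q)M^p.$$
This proves (2), because $\log(1+f)\le\log2+\log^+f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) We treat cases (I) and (II) together. Take
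\begin{equation}\label{DY}
Q_j=P_{2^{-j}},\qquad \rho_j(x,y)=c2^{j\beta}\|x-y\|.
\end{equation}
Then \eqref{H} holds by Lemma \ref{L}(2). Let $\Law(U_j)=\mu_{2^{-j}}$, so that $\nu_j=\mu_{2^{1-j}}$ for $j\ge1$. Let $(U_j,U_j')$ be a $\W_p$-optimal coupling of $\mu_{2^{-j}}$ and $\nu_{j-1}$.

By Proposition \ref{P}(1), $\W_p(\mu_{2^{-j}},\nu_{j-1})\le3cV2^{-j}$ for $j\ge2$. Parts (1) and (2) together give $\W_p(\mu_{1/2},\nu_0)\le C(1+V)$, and part (3) gives $\|\mu-\nu_j\|_{\rm var}\le CV2^{-j(1-\beta)}$. So \eqref{GEO} holds with $R_j$ the identity, $q=2^{-(1-\beta)/2}$ and $M=C(1+V)$, where $C$ depends only on $c,\beta,\kappa,K$. Theorem \ref{T3} yields
\begin{equation}\label{FIN}
\pi\big(f\log^{p/2}(1+f)\big)\le C(p,c,\beta,\kappa,K)\big\{1+\mu(\|v\|^p)\big\}.
\end{equation}

(2) Choose $m_n\ge2^n$ with $\Theta(m_n^2/4)\ge2^nm_n^p$. Let $c_n=c_*2^{-n}m_n^{-p}$, where $c_*\ge1$ is chosen so that $\sum_{n\ge1}c_n=1$. Put
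$$f_n(x)=\e^{m_nx-m_n^2/2},\qquad f=\sum_nc_nf_n,\qquad v=\frac1f\sum_nc_nm_nf_n .$$
The measure $f_n\gamma=N(m_n,1)$ solves \eqref{FP} with the constant perturbation $m_n$. Hence $\mu=f\gamma$ solves it with $v$. By Jensen's inequality, $\mu(|v|^p)\le\sum_nc_nm_n^p<\infty$.

Since $c_n\ge m_n^{-p-1}$, we have $\log f\ge m_n^2/4$ on $[m_n,\infty)$ for large $n$. This half-line has measure $\frac12$ under $f_n\gamma$. So each such $n$ contributes at least $\frac12c_n\Theta(m_n^2/4)\ge\frac12$ to $\mu(\Theta(\log(1+f)))$, and the integral is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
As in \cite{BSS}, it suffices to prove the estimates for the projections to $\R^d$, uniformly in $d$. The densities of these projections then form a uniformly integrable $\gamma$-martingale. Its limit is the required density, and Fatou's lemma gives the bound.

(1) The projection of $\mu$ solves \eqref{FP} in case (II), with perturbation given by the conditional expectation of $(v_1,\dots,v_d)$ given $(x_1,\dots,x_d)$ under $\mu$. The estimate follows from \eqref{FIN} and Jensen's inequality.

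(2) Keep the first $d$ coordinates of $X$ and $v$, and let $V^p=\sup_{s\le t}\E|v_s|_\theta^p$. Set $X_s=X_0$ and $v_s=0$ for $s<0$. Let $T_j=t-2^{-j}$ for $j\ge0$, and $T_{-1}=-\infty$. We use \eqref{DY} in case (II), with $R_j=Q_j$ and
$$U_j=X_{T_{j-1}},\qquad U_j'=X_{T_{j-1}}-\int_{T_{j-2}}^{T_{j-1}}\e^{-(T_{j-1}-s)\Lambda}v_s\,\d s .$$
Thus $U_j'$ is the position at time $T_{j-1}$ when the perturbation is switched off at time $T_{j-2}$. Its law is $\nu_{j-1}$; when $T_{j-2}<0$, both measures equal $\gamma$. Moreover, $(\E|U_j-U_j'|_\theta^p)^{1/p}\le2^{1-j}V$.

With $r=T_{j-1}\vee0$ we have $\nu_jR_j=\Law(X_r)P_{t-r}$. For $g\in C_0^\infty(\R^d)$, It\^o's formula gives
$$\E g(X_t)-\E P_{t-r}g(X_r)=\int_r^t\E\<v_s,\nabla P_{t-s}g(X_s)\>\,\d s .$$
By Lemma \ref{L}(3), $\|\Law(X_t)-\nu_jR_j\|_{\rm var}\le V2^{(1-j)(1-\beta)}/(1-\beta)$. So \eqref{GEO} holds for $\Law(X_t)$ with $q=2^{-(1-\beta)/2}$ and $M=C(\theta)(1+V)$, and Theorem \ref{T3} completes the proof.
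\end{proof}

\section{Equations with multiplicative noise}

Let $1\le d\le\infty$, let $\Lambda$ and $\gamma$ be as in Theorem \ref{T2}, and let $|\cdot|$ be the $\ell^2$ norm. Consider the equation
\begin{equation}\label{FPA}
\mu\Big(\sum_{i,j}a_{ij}\partial_i\partial_jg+\sum_i(v_i-\lambda_ix_i)\partial_ig\Big)=0
\end{equation}
with the same test functions as before. Here $A(x)=(a_{ij}(x))$ is symmetric and positive definite, $A(x)-I$ is Hilbert--Schmidt, and the entries are Borel functions.

For $d<\infty$, solutions are absolutely continuous \cite{BKR01}, but the estimates there depend on $d$. For $d=\infty$, the results we know of assume regularity of $A$, see \cite{BKR96}. We show that measurability is enough. Put
$$\Psi(A)=\tr(A-I-\log A)\ge0.$$
If $A\ge c_1I$ for some $c_1>0$, then $\Psi(A)\le C(c_1)\|A-I\|_{HS}^2$.

\begin{thm}\label{T4}
Let $\mu$ be a probability solution of \eqref{FPA} such that
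$$V:=\mu(|v|)<\infty,\qquad S^2:=\mu\big(\|A-I\|_{HS}^2+\Psi(A)\big)<\infty.$$
Then $\mu=f\gamma$ and, with an absolute constant $C$,
$$\gamma\big(f\log^{1/2}(1+f)\big)\le C(1+V+S).$$
\end{thm}

The proof of Proposition \ref{P}(3) does not apply to \eqref{FPA}, and the next lemma takes its place. Using convex functions to treat measurable coefficients goes back to Alexandrov and Krylov, see \cite{BKR01}. The variational argument below follows Gangbo \cite{Ga}, and the Gaussian computation follows Cordero-Erausquin \cite{CE}.

We use McCann's theorem \cite{Mc}: if $u$ is convex and $\nabla u$ transports a probability density $\varrho_0$ to a probability density $\varrho_1$, then $\varrho_0=\varrho_1(\nabla u)\det\nabla^2u$ a.e.\ on $\{\varrho_0>0\}$. Here $\nabla^2u$ is the absolutely continuous part of the distributional Hessian.

\begin{lem}\label{MA}
Let $d<\infty$ in Theorem \ref{T4}.
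\begin{enumerate}
\item[$(1)$] Equation \eqref{FPA} holds for all $g\in C_b^\infty(\R^d)$.
\item[$(2)$] Let $\tau>0$, and let $g$ be continuous with $0\le g\le G$. There is a $\sqrt{2\tau G}$-Lipschitz function $\varphi$ such that $0\le\varphi\le\tau G$, $\gamma(\e^{g-\varphi/\tau})=1$ and
\begin{equation}\label{ABP}
\mu(g)\le\tau^{-1}\mu(\varphi)+\sqrt{2\tau G}\,V+S^2 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N(x)=\sqrt{1+|x|^2}$. Let $\zeta$ be smooth, concave, nondecreasing and eventually constant, with $\zeta(r)=r$ on $[0,R]$. Testing \eqref{FPA} with $\zeta(N)-\zeta(\infty)$ gives
$$\mu\big(\zeta'(N)|x|^2/N\big)\le\mu(\tr A+|v|)<\infty.$$
Letting $R\to\infty$ yields $\mu(|x|)<\infty$. Assertion (1) now follows by cutting off and dominated convergence.

(2) For $\varphi\in C_b(\R^d)$ define
$$\varphi^c(y)=\inf_x\big\{\tfrac12|x-y|^2-\varphi(x)\big\},\qquad \mathcal J(\varphi)=\gamma(\varphi^c)-\tau\gamma(\e^{g-\varphi/\tau}).$$
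We first construct a maximizer of $\mathcal J$. Since $\varphi^c\le-\varphi$,
$$(\varphi\vee0)^c=\varphi^c\wedge0\ge\varphi^c-\varphi^-,\qquad
(\varphi\wedge\tau G)^c\ge\varphi^c\vee(-\tau G)\ge\varphi^c+(\varphi-\tau G)^+ .$$
As $0\le g\le G$, the first truncation lowers $\tau\e^{g-\varphi/\tau}$ by at least $\varphi^-$, and the second raises it by at most $(\varphi-\tau G)^+$. So neither truncation decreases $\mathcal J$, and we may assume that $0\le\varphi\le\tau G$.

Replacing $\varphi$ by $\varphi^{cc}\ge\varphi$ preserves these bounds and leaves $\varphi^c$ unchanged. We may therefore also assume that $\frac12|x|^2-\varphi$ is convex. Then, at every point of differentiability,
$$0\le\varphi(x-\nabla\varphi(x))\le\varphi(x)-\tfrac12|\nabla\varphi(x)|^2,$$
so $\varphi$ is $\sqrt{2\tau G}$-Lipschitz. The infimum defining $\varphi^c(y)$ may be restricted to $|x-y|\le\sqrt{2\tau G}$. Hence the Arzel\`a--Ascoli theorem and dominated convergence give a function $\varphi$ with all these properties that maximizes $\mathcal J$ over $C_b(\R^d)$.

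For a.e.\ $y$ the function $\varphi^c$ is differentiable at $y$, and then the infimum is attained at a unique point $x(y)$. For such $y$ and $h\in C_b(\R^d)$, the derivative of $(\varphi+sh)^c(y)$ at $s=0$ is $-h(x(y))$. The difference quotients are bounded by $\|h\|_\infty$, so maximality gives
$$\int h(x(y))\,\gamma(\d y)=\gamma(h\,\e^{g-\varphi/\tau}).$$
Thus $y\mapsto x(y)$ transports $\gamma$ to $\e^{g-\varphi/\tau}\gamma$, which is therefore a probability measure. It follows that $\varphi$ is differentiable at $x(y)$ for a.e.\ $y$, and then $y=x(y)-\nabla\varphi(x(y))$. So $x\mapsto x-\nabla\varphi(x)$ transports $\e^{g-\varphi/\tau}\gamma$ to $\gamma$. By McCann's theorem,
$$g-\varphi/\tau=\<\Lambda x,\nabla\varphi\>-\tfrac12\<\Lambda\nabla\varphi,\nabla\varphi\>+\log\det(I-\nabla^2\varphi)\quad\text{a.e.}$$

For positive definite matrices $A_0,A_1$ we have $\log\det(A_0A_1)\le\tr(A_0A_1)-d$. Hence, for every constant positive definite $A_0$,
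$$g-\varphi/\tau\le\<\Lambda x,\nabla\varphi\>-\tr(A_0\nabla^2\varphi)+\Psi(A_0)\quad\text{a.e.}$$
Convolve with a mollifier supported in the ball of radius $\delta$. The singular part of the Hessian of $\varphi$ is negative semidefinite, so for every $x$ and every $A_0$,
$$g_\delta-\varphi_\delta/\tau\le\<\Lambda x,\nabla\varphi_\delta\>-\tr(A_0\nabla^2\varphi_\delta)+\Psi(A_0)+\delta\|\Lambda\|\sqrt{2\tau G}.$$
Now take $A_0=A(x)$ and integrate against $\mu$. By (1), the first two terms on the right contribute $\mu(\<v,\nabla\varphi_\delta\>)\le\sqrt{2\tau G}\,V$. Letting $\delta\to0$ proves \eqref{ABP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(a) We reduce to $d<\infty$. The projection of $\mu$ to the first $n$ coordinates solves \eqref{FPA} with the conditional expectations of $(a_{ij})_{i,j\le n}$ and $(v_i)_{i\le n}$ as coefficients.

Passing to the upper left block does not increase $\Psi$. Indeed, let $e_1,\dots,e_n$ be orthonormal eigenvectors of the block, and let $\psi(s)=s-1-\log s$. Since $\psi$ is convex and nonnegative,
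$$\sum_{i\le n}\psi(\<Ae_i,e_i\>)\le\sum_{i\le n}\<\psi(A)e_i,e_i\>\le\Psi(A).$$
The functions $\Psi$ and $\|\cdot-I\|_{HS}^2$ are convex, so $V$ and $S$ do not increase under projection. By the martingale argument in the proof of Theorem \ref{T2}, we may assume that $d<\infty$. Below, $M=1+V+S$ and all constants are absolute.

(b) We use case (II) with $\theta=0$. Let $X_t=\e^{-t\Lambda}X_0+\Sigma_t^{1/2}\xi$, where $X_0$ has law $\mu$ and is independent of $\xi$. For $g\in C_0^\infty$, Lemma \ref{MA}(1) and an integration by parts in $\xi$ give
$$\frac{\d}{\d t}\mu_t(g)=-\mu\big(\<v,\nabla P_tg\>+\tr[(A-I)\nabla^2P_tg]\big)=\mu_t(\<w_t'+w_t'',\nabla g\>),$$
where
\begin{align*}
w_t'(X_t)&=-\E\big(\e^{-t\Lambda}v(X_0)\,\big|\,X_t\big),\\
w_t''(X_t)&=-\E\big(\e^{-t\Lambda}(A(X_0)-I)\Gamma_t\xi\,\big|\,X_t\big).
\end{align*}
A formula like the second one is used for Stein kernels in \cite{LNP}. By Jensen's inequality and \eqref{G},
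$$\mu_t(|w_t'|)\le\e^{-t}V,\qquad \mu_t(|w_t''|^2)^{1/2}\le\e^{-t}t^{-1/2}S.$$

These bounds are integrable on $(0,\infty)$. After the time change $t\mapsto1-\e^{-t}$, the superposition principle gives a process $(Z_t)_{t\in[0,\infty]}$ with velocity $w'+w''$ and laws $\mu_t$, where $\mu_\infty=\gamma$. In particular,
\begin{equation}\label{W1}
\W_1(\mu,\mu_s)\le2M\sqrt s,\qquad s\le1.
\end{equation}
We use \eqref{DY} with $U_j=Z_{2^{-j}}$, $U_1'=Z_\infty$, and $U_j'=Z_{2^{2-j}}$ for $j\ge2$. Then $\nu_j=\mu_{2^{1-j}}$. Integrating $|w'|$ and $|w''|$ separately along $Z$, we obtain
\begin{equation}\label{SPL}
D_j\le D_j'+D_j'',\qquad \E D_j'\le3Vq^{2j},\qquad \E(D_j'')^2\le4S^2,\qquad q:=2^{-1/4}.
\end{equation}

(c) For $u\ge1$ let $n(u)=\lceil1+4\log_2u\rceil$. Fix $u_0\ge4$ such that $n(u)\le u/4$ for all $u\ge u_0$. Let $k=Mu$ with $u\ge u_0$, and put
$$n=n(u)\le k/4,\qquad \tau=u^{-2},\qquad s=2^{1-n}\le u^{-4}.$$
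Let $E$ be compact with $\gamma(E)\le\e^{-3k^2}$. Choose a continuous $g$ such that $k^21_E\le g\le k^2$ and $\gamma(g>0)\le\frac12\e^{-2k^2}$. Let $\varphi$ be given by Lemma \ref{MA} with $G=k^2$. Then
$$\gamma(1-\e^{-\varphi/\tau})=\gamma\big((\e^g-1)\e^{-\varphi/\tau}\big)\le\tfrac12\e^{-k^2},$$
so the set $F=\{\varphi>\tau\}$ satisfies $\gamma(F)\le\e^{-k^2}$.

We have $\varphi/\tau\le1+k^21_F$, and $\varphi/\tau$ is $k\sqrt{2/\tau}$-Lipschitz. Hence \eqref{ABP} and \eqref{W1} give
\begin{equation}\label{START}
\mu(E)\le\mu_s(F)+\frac{1+S^2}{k^2}+\frac{\sqrt{2\tau}\,V}k+\frac{2M}k\sqrt{\frac{2s}\tau}\le\nu_n(F)+\frac6{u^2}.
\end{equation}

(d) Apply \eqref{CH} to $F$ with $\vv=\e^{-k}$ and $r_j=ak(q^j+n^{-1/2})$. Here $a>0$ is defined by $2a^2(1+\sum_{j\ge1}q^{2j})=\frac14$, so that $\sum_{j\le n}r_j^2\le k^2/4$. By \eqref{SPL} and Chebyshev's inequality,
$$\sum_{j=1}^n\P(D_j''>akn^{-1/2})\le\frac{4n^2}{a^2u^2}.$$
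Combining this with \eqref{START}, we obtain
$$\mu(E)\le\frac{Cn(u)^2}{u^2}+k\e^{-k}+\e^{-k^2/4}+\sum_{j=1}^\infty\P(D_j'>akq^j).$$
By inner regularity, this holds for every Borel set $E$ with $\gamma(E)\le\e^{-3k^2}$. Since $\d k=M\d u$, \eqref{SPL} shows that the integral of the right side over $k\ge u_0M$ is at most $CM$. As in the proof of Theorem \ref{T3}, it follows that $\mu=f\gamma$ and
$$\mu\big((\log^+f)^{1/2}\big)=\sqrt3\int_0^\infty\mu(f>\e^{3k^2})\,\d k\le\sqrt3\,(u_0+C)M.\qedhere$$
\end{proof}

\paragraph{Example 4.1.} Let $d=\infty$ and $v=0$, and let $A={\rm diag}(a_i)$ be constant with $\frac12\le a_i\le2$. Then $\bigotimes_iN(0,a_i/\lambda_i)$ solves \eqref{FPA}. By Kakutani's theorem, it is singular to $\gamma$ if $\sum_i(a_i-1)^2=\infty$. So the Hilbert--Schmidt class in Theorem \ref{T4} cannot be replaced by a larger Schatten class.

\medskip

Finally, Theorem \ref{T4} gives existence of solutions with no continuity assumption on the coefficients. For $A=\Lambda=I$ this is due to Shigekawa \cite{Sh}.

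\begin{thm}
Let $d=\infty$. If $|v|$, $\|A-I\|_{HS}$ and $\Psi(A)$ are bounded, then \eqref{FPA} has a probability solution, and every probability solution is absolutely continuous with respect to $\gamma$.
\end{thm}

\begin{proof}
Only existence remains to be proved. Define $A_n$ and $v_n$ on $\R^n$ as follows: keep the entries with indices at most $n$, integrate out the remaining variables against $\gamma$, and apply $P_{1/n}$. These coefficients are smooth with bounded derivatives. By convexity they satisfy the same bounds as $A$ and $v$, and the bound on $\Psi$ makes $A_n$ uniformly elliptic.

The corresponding diffusion has the Lyapunov function $|x|^2$, and hence an invariant probability measure. By Theorem \ref{T4}, the densities $f_n$ of these measures are uniformly integrable in $L^1(\gamma)$. So a subsequence converges weakly to a probability density $f$.

Each entry of $A_n$ and $v_n$ converges boundedly in $\gamma$-measure to the corresponding entry of $A$ and $v$, by martingale convergence and the strong continuity of $P_t$ on $L^2(\gamma)$. We may therefore pass to the limit in \eqref{FPA} for each test function, and $f\gamma$ is a solution.
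\end{proof}

\end{document}
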